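# A Szegő theorem for the Pfaff lattice and the map from Toda to Pfaff for non-classical weights

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Sign functions and the Pfaff lattice
2. Szegő's theorem for the Pfaffian τ-functions
3. Asymptotics of the skew-orthogonal polynomials
4. The map from Toda to Pfaff for Szegő weights
5. Appendix 1: Proof of Lemma 2.2
6. Appendix 2: Proof of Lemma 3.2

## 0 Introduction

Let $\nu$ be a finite positive measure with infinite support in $I=[-2,2]$. Decompose it with respect to the arcsine law $\omega$:

$$
d\nu=v\,d\omega+d\nu_s,\qquad d\omega(x)=\frac{dx}{\pi\sqrt{f(x)}},\qquad f(x)=4-x^2,\qquad \nu_s\perp\omega .
$$

We call $\nu$ a *Szegő measure* if $\int\log v\,d\omega>-\infty$. For such a measure and $z\notin I$, put

$$
\varphi(z)=\frac{z+\sqrt{z^2-4}}2,\qquad
D(z)=\exp\Big(\sqrt{z^2-4}\int\frac{\log v(x)}{z-x}\,d\omega(x)\Big),\qquad
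B=\int x\log v\,d\omega ,
\tag{0.1}
$$

where $\sqrt{z^2-4}\sim z$ at infinity.

**Hermitean matrix integrals** (*recalled*). An integrable weight $\rho$ on $I$ defines orthonormal polynomials $p_n$. Their Jacobi matrix solves the Toda lattice when $\rho$ is multiplied by $e^{\sum t_ix^i}$. If $\int\log\rho\,d\omega>-\infty$, Szegő's theorem [20, Theorem 12.1.2] states that, locally uniformly in $\overline{\mathbb C}\setminus I$,

$$
\frac{p_n(z)}{\varphi(z)^n}\longrightarrow\frac{\sqrt{\pi/2}}{D(z)\sqrt{1-\varphi(z)^{-2}}},
\qquad\text{with } v=\pi\sqrt\rho \text{ in (0.1).}
\tag{0.2}
$$

No smoothness of $\rho$ is required. The classical proof rests on the extremal property of $p_n$ in $L^2(\rho)$.

**Symmetric matrix integrals.** The corresponding objects for real symmetric matrices are

$$
\tau_n=\tau_n[\nu]=\frac1{n!}\int_{I^n}|\Delta_n(x)|\prod_{1}^n d\nu(x_i),\qquad
\langle g_1,g_2\rangle=\iint \operatorname{sgn}(y-x)\,g_1(x)g_2(y)\,d\nu(x)d\nu(y),
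$$

with $\Delta_n=\prod_{i<j}(x_j-x_i)$, $\tau_0=1$ and $\operatorname{sgn}0=0$. The number $\tau_{2n}$ is the Pfaffian of $(\langle x^i,x^j\rangle)_{0\le i,j<2n}$. It becomes a τ-function of the Pfaff lattice when $\nu$ is multiplied by $e^{\sum t_ix^i}$ [1, 3].

The wave vector of this lattice consists of the skew-orthonormal polynomials:

$$
\langle q_{2m},q_{2n+1}\rangle=\delta_{mn},\qquad \langle q_{2m},q_{2n}\rangle=\langle q_{2m+1},q_{2n+1}\rangle=0 .
$$

We normalize them as in [1]: $q_{2n}$ and $q_{2n+1}$ have the same positive leading coefficient, and $q_{2n+1}$ has no $z^{2n}$ term. The skew form supplies no norm to minimize. Nevertheless Szegő's theorems hold for it, with no extra hypothesis.

**Theorem 0.1.** *For every $\nu$, the ratio $\tau_{n+1}/\tau_n$ is non-increasing in $n$, and*

$$
\lim_{n\to\infty}\sqrt n\;\frac{\tau_{n+1}}{\tau_n}=\frac2{\sqrt\pi}\exp\int\log v\,d\omega .
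\tag{0.3}
$$

*The limit is zero exactly when $\nu$ is not a Szegő measure.*

**Theorem 0.2.** *For every Szegő measure, locally uniformly in $\mathbb C\setminus I$,*

$$
\frac{q_{2n}(z)}{\sqrt n\,\varphi(z)^{2n}}\longrightarrow\frac{\sqrt{\pi/2}}{D(z)\sqrt{1-\varphi(z)^{-2}}},
\qquad
\frac{q_{2n+1}(z)}{q_{2n}(z)}\longrightarrow\sqrt{z^2-4}+B .
\tag{0.4}
$$

*If $\nu$ is not a Szegő measure, the leading coefficient of $q_{2n}/\sqrt n$ tends to infinity, so the first expression in (0.4) is not locally bounded.*

**The map from Toda to Pfaff.** Adler and van Moerbeke [1] attach to a weight $\rho$ with rational logarithmic derivative a second weight $\tilde\rho=\sqrt{\rho/f}$. They construct a lower-triangular matrix $O$ with

$$
q=Op,\qquad p \text{ orthonormal for }\rho\,dx,\qquad q\text{ skew-orthonormal for } d\nu=\tilde\rho\,dx .
$$

For the classical weights at $t=0$, they show that $O$ has three steps:

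$$
q_{2n}\in\operatorname{span}(p_{2n}),\qquad q_{2n+1}\in\operatorname{span}(p_{2n+1},\,p_{2n},\,p_{2n-1}).
\tag{0.5}
$$

On a bounded interval the classical weights are those of Jacobi. Our main result is that (0.5) survives in the limit for the whole Szegő class.

**Theorem 0.3.** *Let $\rho>0$ almost everywhere on $I$, with $\rho$ and $\tilde\rho=\sqrt{\rho/f}$ integrable, and define $O$ by $q=Op$.*

*(i) If $\int\log\rho\,d\omega>-\infty$, then for each fixed $j\ge0$,*

$$
\frac{O_{2n,2n-j}}{\sqrt n}\to\delta_{j0},\qquad
\frac{O_{2n+1,2n+1-j}}{\sqrt n}\to\delta_{j0}+B\,\delta_{j1}-\delta_{j2},\qquad
B=\frac12\int x\log\rho\,d\omega .
$$

*Moreover, locally uniformly in $\mathbb C\setminus I$,*

$$
q_{2n}=\sqrt n\,\big(p_{2n}+o(p_{2n})\big),\qquad
q_{2n+1}=\sqrt n\,\big(p_{2n+1}+Bp_{2n}-p_{2n-1}+o(p_{2n})\big).
$$

*(ii) If (0.5) holds exactly for all $n$, then $\rho$ is a Jacobi weight.*

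Thus the limiting map depends on the weight only through the number $B$. The weight may be nowhere continuous and may be unbounded on every interval. The hypotheses are preserved by $\rho\mapsto\rho\,e^{2\sum t_ix^i}$ for real $t$ with $\sum 2^i|t_i|<\infty$, so (i) holds at all such times of the two lattices.

The map $O$ goes back to Brézin and Neuberger [10], and was applied to the classical ensembles in [2]. Exact finite relations beyond the classical case were found by Widom [21] for the correlation kernels, when $\rho'/\rho$ is rational. Ghosh [14], and recently Benassi and Dell'Atti [7], treated the polynomials for quartic potentials.

Asymptotics of skew-orthogonal polynomials were derived heuristically by Eynard [12]. Away from the support, they follow from the expansion of Borot and Guionnet [8] for analytic potentials. The underlying central limit theorem is due to Johansson [15], and it is known for potentials with finitely many derivatives [5]. All these results require smoothness. To our knowledge, Theorems 0.1–0.3 are the first asymptotic results for skew-orthogonal polynomials under an integrability condition alone, and by Theorem 0.2 the condition cannot be weakened in (0.4). The works just cited also cover unbounded supports, varying potentials or symplectic integrals, about which we claim nothing.

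The extremal property is replaced by the exact identity

$$
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=1-\frac14\int_{-2}^2 s_n(x)^2\,dx ,
\tag{0.6}
$$

where $s_n(x)$ is the mean *sign* of the characteristic polynomial. It is proved in Section 1, and it makes $\log\tau_n$ concave in $n$. In Section 2, concavity turns an estimate for $\frac1n\log\tau_n$ into Theorem 0.1. In Section 3, a Möbius transform of (0.6) does the same for the wave vector. Section 4 deduces Theorem 0.3.

## 1 Sign functions and the Pfaff lattice

Let $\mathbb E_n$ denote the mean under the probability measure $|\Delta_n|\,d\nu^{\otimes n}/(n!\,\tau_n)$. Set $R_n=\tau_{n+1}/\tau_n$ and

$$
P_n(z)=\mathbb E_n\prod_1^n(z-x_i),\qquad \psi_n=\frac{P_n}{R_n},\qquad
s_n(x)=\mathbb E_n\prod_1^n\operatorname{sgn}(x-x_i).
$$

We take $\psi_{-1}=\psi_{-2}=0$, and write

$$
\chi_n=\psi_n-\psi_{n-2},\qquad G_{jk}=\frac14\int_I s_js_k\,dx,\qquad \sigma_n=G_{nn},\qquad B_n=\mathbb E_n\sum_1^n x_i .
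$$

The $P_n$ are the partial-skew-orthogonal polynomials of Chang, He, Hu and Li [11]. The relation (1.4) below belongs to that theory (see also [16]), and we include its short proof. The new ingredient is the Gram matrix $G$.

**Lemma 1.1.** *We have $\int s_n\psi_n\,d\nu=1$, and $\int s_ng\,d\nu=0$ for polynomials $g$ of degree less than $n$. Moreover,*

$$
s_{n+1}(x)=\int\operatorname{sgn}(x-y)\,\psi_n(y)\,d\nu(y)+\mathbf 1_{\{n\text{ odd}\}} .
\tag{1.1}
$$

*Proof.* Note that $|\Delta_n|\prod_{i\le n}\operatorname{sgn}(x_{n+1}-x_i)=\Delta_n\operatorname{sgn}\Delta_{n+1}$. Antisymmetrizing in the $n+1$ variables gives

$$
\int s_ng\,d\nu=\frac1{(n+1)!\,\tau_n}\int\operatorname{sgn}\Delta_{n+1}\,
\det\big(1,x_i,\dots,x_i^{n-1},g(x_i)\big)_{i\le n+1}\,d\nu^{\otimes(n+1)} .
$$

This vanishes if $\deg g<n$, and equals $R_n$ if $g$ is monic of degree $n$.

For distinct $x_1,\dots,x_{n+1}$, a comparison of the jumps and of the values at $\pm\infty$ shows that

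$$
\prod_i\operatorname{sgn}(x-x_i)=\sum_i\operatorname{sgn}(x-x_i)\prod_{j\ne i}\operatorname{sgn}(x_i-x_j)+\mathbf 1_{\{n\text{ odd}\}} .
$$

Multiplying by $|\Delta_{n+1}|$ and integrating yields (1.1). ∎

**Proposition 1.2.** *For every $\nu$ and $k\ge1$,*

$$
\frac{R_k}{R_{k-1}}=1-\sigma_k ,
\tag{1.2}
$$

$$
z\psi_{k-1}=\psi_k+\psi_{k-2}-G_{kk}\chi_k-2\sum_{j=0}^{k-1}G_{jk}\chi_j .
\tag{1.3}
$$

*The skew-orthonormal polynomials are*

$$
q_{2n}=(1-\sigma_{2n+1})^{-1/2}\psi_{2n},\qquad
q_{2n+1}=(1-\sigma_{2n+1})^{1/2}(\psi_{2n+1}-\psi_{2n-1})+B_{2n+1}q_{2n}.
\tag{1.4}
$$

*Proof.* By (1.1), $s_j$ has bounded variation and $ds_j=2\psi_{j-1}\,d\nu$. At each jump it takes the mean of its one-sided limits. Hence $d(s_js_k)=s_j\,ds_k+s_k\,ds_j$, even when $\nu$ has atoms.

The product $s_js_k$ equals $1$ for $x>2$ and $(-1)^{j+k}$ for $x<-2$. Integrating $1$ and $x$ against $d(s_js_k)$ therefore gives

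$$
\int(s_j\psi_{k-1}+s_k\psi_{j-1})\,d\nu=\mathbf 1_{\{j+k\text{ odd}\}},
\tag{1.5}
$$

$$
\int x\,(s_j\psi_{k-1}+s_k\psi_{j-1})\,d\nu=2\cdot\mathbf 1_{\{j+k\text{ even}\}}-2G_{jk}.
\tag{1.6}
$$

For $j=k$, Lemma 1.1 evaluates the left side of (1.6) as $2R_k/R_{k-1}$. This is (1.2).

For $j<k$, the terms containing $s_k$ in (1.5) and (1.6) integrate to zero, by Lemma 1.1. Thus $\int s_j\psi_m\,d\nu$ is $1$ when $m-j\in\{0,2,4,\dots\}$, and $0$ otherwise. It follows that $\int s_j\chi_m\,d\nu=\delta_{jm}$, so every polynomial has the expansion $g=\sum_j(\int s_jg\,d\nu)\chi_j$. For $g=z\psi_{k-1}$ the coefficients are given by (1.6). Since $\chi_{k-2}+\chi_{k-4}+\dots=\psi_{k-2}$, we obtain (1.3).

Finally, (1.1) gives for $j<k$

$$
\langle\psi_j,\psi_k\rangle=\int\big(s_{j+1}-\mathbf 1_{\{j\text{ odd}\}}\big)\psi_k\,d\nu=\mathbf 1_{\{j\text{ even},\ k\text{ odd}\}} .
$$

So the pairs $\psi_{2n},\chi_{2n+1}$ are skew-orthonormal. The transformation (1.4) preserves this property. It makes both leading coefficients equal to $(R_{2n}R_{2n+1})^{-1/2}$, and it removes the $z^{2n}$ term from $q_{2n+1}$. ∎

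Equation (1.2) is the identity (0.6). By an affine change of variable, every compactly supported measure with infinite support satisfies

$$
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\frac14\int_{\mathbb R}(1-s_n^2)\,dx .
\tag{1.7}
$$

**Lemma 1.3.** *The zeros of $P_n$ are simple and lie in $I$, and $|P_n(z)/P_{n+1}(z)|\le1/\operatorname{dist}(z,I)$.*

*Proof.* For real $(a,b)\ne(0,0)$, put $s=as_{n+1}+bs_{n+2}$ and $\psi=a\psi_n+b\psi_{n+1}$. The measure $s\,d\nu$ is nonzero and annihilates the polynomials of degree at most $n$. By the usual sign-change argument, $s$ takes strictly alternating signs at some points $t_0<\dots<t_{n+1}$ of $I$.

By (1.1), $s(t_{i+1})-s(t_i)$ is the integral of $\psi$ against a positive measure on $[t_i,t_{i+1}]$. So $\psi$ takes strictly alternating signs at $n+1$ points of $I$. The case $b=0$ gives the first claim.

In general $\deg\psi\le n+1$, so $\psi$ has no multiple real zero. Hence $P_nP_{n+1}'-P_n'P_{n+1}$ does not vanish on $\mathbb R$, and it is positive there. The residues of $P_n/P_{n+1}$ are therefore positive. They sum to $1$, which gives the bound. ∎

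*Example: the arcsine law.* For $\nu=\omega$, the integral $\tau_n$ is Selberg's integral with all three parameters equal to $1/2$ [13, Chapter 4]. Its evaluation gives

$$
R_n[\omega]=\frac{4^n\,\Gamma\!\left(\frac{n+1}2\right)^4}{\pi^{3/2}\,n!\;\Gamma\!\left(n+\frac12\right)}\sim\frac2{\sqrt{\pi n}} .
\tag{1.8}
$$

By Aomoto's formula [4], $P_n$ is the monic Legendre polynomial of $I$. The Laplace–Heine formula [20, Theorem 8.21.1] then gives

$$
\psi_n^\omega(z)\sim\frac{\sqrt{\pi n}}2\,\frac{\varphi(z)^n}{\sqrt{1-\varphi(z)^{-2}}},\qquad z\notin I .
\tag{1.9}
$$

## 2 Szegő's theorem for the Pfaffian τ-functions

We first estimate $\log\tau_N$ up to $o(N)$. Section 3 needs this for measures with a pole of high order outside $I$, so we allow such a pole from the start. Fix a real $z>2$ and put

$$
h(x)=\frac1{z-x},\qquad d\omega_z=\sqrt{z^2-4}\;h\,d\omega .
$$

Here $\omega_z$ is the harmonic measure of $I$ seen from $z$. Constants $C$ may depend on $z$ and $\nu$, and may change from line to line.

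**Proposition 2.1.** *For a Szegő measure, as $N\to\infty$, uniformly in $0\le k\le N$,*

$$
\log\frac{\tau_N[h^k\nu]}{\tau_N[h^k\omega]}=(N-k)\int\log v\,d\omega+k\int\log v\,d\omega_z+o(N).
$$

The proof uses a bound on the one-particle density of the reference ensemble,

$$
m_{N,k}(x)=\frac{h(x)^k}{N!\,\tau_N[h^k\omega]}\int|\Delta_N(x,x_2,\dots,x_N)|\prod_{i=2}^Nh(x_i)^k\,d\omega(x_i).
$$

**Lemma 2.2.** *We have $m_{N,k}\le C$ on $I$, for all $N\ge1$ and $0\le k\le N$.*

*Proof.* See Appendix 1. ∎

*Proof of Proposition 2.1.* By passing to subsequences we may assume $k/N\to\kappa$. Put $\mu=(1-\kappa)\omega+\kappa\omega_z$ and $m=m_{N,k}$.

*Step 1: concentration.* This is the standard large deviation argument [6]; we check that it applies to Szegő measures. For probability measures $\alpha$ on $I$, let

$$
\mathcal E(\alpha)=\frac12\iint\log|x-y|\,d\alpha\,d\alpha+\kappa\int\log h\,d\alpha .
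$$

The function $\int\log|x-y|\,d\mu(y)+\kappa\log h(x)$ is constant on $I$. Hence $\mu$ is the unique maximizer of $\mathcal E$ [17, Chapter I].

Discard $\nu_s$ and apply Jensen's inequality with respect to $\mu^{\otimes N}$. Since $\log v\in L^1(\mu)$, this gives

$$
\log\big(N!\,\tau_N[h^k\nu]\big)\ge N^2\mathcal E(\mu)-o(N^2).
$$

If $\log|x-y|$ is truncated from below, $\mathcal E$ becomes a decreasing limit of continuous functionals. By compactness, for each weak neighbourhood $U$ of $\mu$ there is $c>0$ with the following property. For large $N$,

$$
|\Delta_N|\prod h(x_i)^k\le e^{N^2(\mathcal E(\mu)-c)}
$$

whenever the empirical measure of the $x_i$ lies outside $U$. As $\nu$ is finite, this event has probability at most $e^{-cN^2/2}$ for large $N$.

Apply this to the Szegő measure $g\nu$, with $g$ continuous and positive. We get

$$
\frac1N\log\frac{\tau_N[h^k\nu]}{\tau_N[h^kg\nu]}\longrightarrow-\int\log g\,d\mu .
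\tag{2.1}
$$

Applied to $\omega$, the same estimate shows that $m\,d\omega\to d\mu$ weakly. By Lemma 2.2 it follows that

$$
\int u\,m\,d\omega\longrightarrow\int u\,d\mu\qquad\text{for all }u\in L^1(\omega).
\tag{2.2}
$$

*Step 2: the lower bound.* Jensen's inequality in the ensemble of $h^k\omega$ gives

$$
\frac1N\log\frac{\tau_N[h^k\nu]}{\tau_N[h^k\omega]}\ge\int(\log v)\,m\,d\omega\longrightarrow\int\log v\,d\mu .
$$

*Step 3: the upper bound.* Let $\gamma(x)=(1,x,\dots,x^{N-1})$. For a finite positive measure $\alpha$, the number $\tau_N[\alpha]$ is the volume of the zonoid in $\mathbb R^N$ with support function $y\mapsto\frac12\int|y\cdot\gamma|\,d\alpha$ [18, §5.3]. Adding measures adds the zonoids. So the Brunn–Minkowski inequality gives

$$
\tau_N[h^k(\omega+\varepsilon g\nu)]^{1/N}\ge\tau_N[h^k\omega]^{1/N}+\varepsilon\,\tau_N[h^kg\nu]^{1/N}.
$$

Differentiating at $\varepsilon=0$, we obtain

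$$
\Big(\frac{\tau_N[h^kg\nu]}{\tau_N[h^k\omega]}\Big)^{1/N}\le\int m\,g\,d\nu .
$$

Combine this with (2.1), (2.2) and Lemma 2.2. With $d\nu'=v\,d\mu+C\,d\nu_s$, the result is

$$
\limsup\frac1N\log\frac{\tau_N[h^k\nu]}{\tau_N[h^k\omega]}\le\log\int g\,d\nu'-\int\log g\,d\mu .
$$

By the variational formula for relative entropy [19, §2.3], the infimum of the right side over positive continuous $g$ is $\int\log(d\nu'/d\mu)\,d\mu=\int\log v\,d\mu$. ∎

*Proof of Theorem 0.1.* Monotonicity is (1.2). Put

$$
a_n=\log(\sqrt n\,R_n),\qquad \ell=\log\frac2{\sqrt\pi}+\int\log v\,d\omega .
$$

For a Szegő measure, Proposition 2.1 with $k=0$ and (1.8) show that $\frac1n\sum_1^na_j\to\ell$. If $\ell=-\infty$ the same holds, because $\tau_n[\nu]\le\tau_n[\nu+\varepsilon\omega]$ for every $\varepsilon>0$.

We finish with the classical Tauberian argument. Monotonicity of $R_n$ says that

$$
a_j\le a_i+\tfrac12\log(j/i)\qquad(i\le j).
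\tag{2.3}
$$

If $\ell=-\infty$, take $j=n$ and average over $i\le n$. This gives $a_n\to-\infty$.

If $\ell$ is finite, fix $c>1$. The averages of $a_j$ over $[n,cn]$ and over $[n/c,n]$ both tend to $\ell$. By (2.3), every limit point of $a_n$ lies within $\frac12\log c$ of $\ell$. Let $c\to1$. ∎

For a Szegő measure, (1.2) and (0.3) imply

$$
\sigma_n\to0,\qquad \limsup_{n\to\infty}\sum_{n<j\le(1+\delta)n}\sigma_j\le\frac\delta2\qquad(\delta>0).
\tag{2.4}
$$

*Remark.* Equation (1.3) is the Pfaff Lax matrix written in the basis $\psi_n$. Since $|G_{jk}|\le\sqrt{\sigma_k}$, every entry of its row $k-1$ is within $4\sqrt{\sigma_k}$ of the corresponding entry of the free Jacobi matrix. Thus the Lax matrix is asymptotically tridiagonal, entry by entry, for every Szegő measure.

## 3 Asymptotics of the skew-orthogonal polynomials

In this section $\nu$ is a Szegő measure. We prove the following statement, from which Theorem 0.2 follows quickly.

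**Proposition 3.1.** *Locally uniformly in $\overline{\mathbb C}\setminus I$,*

$$
\frac{\psi_n(z)}{\sqrt n\,\varphi(z)^n}\longrightarrow\frac{\sqrt\pi}{2D(z)\sqrt{1-\varphi(z)^{-2}}} .
\tag{3.1}
$$

The proof needs three lemmas. For real $z>2$, and $h$ as in Section 2, set

$$
F_\nu(n,k)=\log\tau_{n+k}[h^k\nu]\qquad(n\ge1,\ k\ge-1).
$$

The point of this definition is that

$$
\log\psi_{n-1}(z)=F_\nu(n,-1)-F_\nu(n,0).
\tag{3.2}
$$

Proposition 2.1 controls the average slope of $F_\nu-F_\omega$ in $k$. To reach the single increment (3.2), we must bound second differences. For $n\ge2$ and $k\ge0$, put

$$
\varepsilon_\nu(n,k)=2F_\nu(n,k)-F_\nu(n+1,k)-F_\nu(n-1,k).
$$

This is non-negative, by (1.2).

**Lemma 3.2.** *For large $n$ and all $0\le k\le n$, we have $\sum_{j=n}^{2n}\varepsilon_\nu(j,k)\le C$.*

*Proof.* See Appendix 2. ∎

**Lemma 3.3.** *For $n\ge2$ and $k\ge0$,*

$$
\big|F_\nu(n,k+1)-2F_\nu(n,k)+F_\nu(n,k-1)+\log(z^2-4)\big|\le C\,\varepsilon_\nu(n,k).
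$$

*Proof.* Put $N=n+k$. Let $s$ be the sign function $s_N$ of the measure $h^k\nu$, and let $\sigma=\frac14\int_Is^2dx$. Then $\varepsilon_\nu(n,k)=-\log(1-\sigma)$.

Let $\tilde\nu$ be the image of $h^{k+1-N}\nu$ under the increasing map $h$. Since $h(x)-h(y)=(x-y)h(x)h(y)$, we have

$$
\tau_{N+j}[\tilde\nu]=\tau_{N+j}[h^{k+j}\nu]\qquad(j=-1,0,1).
$$

Also, the sign function $s_N$ of $\tilde\nu$ is $s\circ h^{-1}$ on $h(I)$. Applying (1.7) to $\tilde\nu$, and using $h'=h^2$, we find

$$
e^{F_\nu(n,k+1)-2F_\nu(n,k)+F_\nu(n,k-1)}=\frac14\int_I(1-s^2)h^2dx=\frac{1-\tilde\sigma}{z^2-4},
\qquad \tilde\sigma=\frac{z^2-4}4\int_Is^2h^2dx .
$$

On $I$, the function $(z^2-4)h^2$ lies between $1/A$ and $A$, where $A=(z+2)/(z-2)$. Hence $\tilde\sigma\le A\sigma$ and $1-\tilde\sigma\ge(1-\sigma)/A$. Use the first inequality when $\sigma\le1/(2A)$ and the second otherwise. In both cases $0\le-\log(1-\tilde\sigma)\le-C\log(1-\sigma)$. ∎

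**Lemma 3.4.** *For each compact $\mathcal K\subset\mathbb C\setminus I$ there is $C$ such that, for all $0<\delta\le1$,*

$$
\limsup_{n\to\infty}\ \max_{n\le j\le(1+\delta)n}\ \max_{\mathcal K}\ \Big|\log\Big|\frac{\psi_j\varphi^{-j}}{\psi_n\varphi^{-n}}\Big|\Big|\le C\delta .
$$

*Proof.* For real $z>2$, we have $P_n(z)=\tau_n[(z-x)\nu]/\tau_n[\nu]$. Theorem 0.1, applied to $(z-x)\nu$ and to $\nu$, gives

$$
\frac{P_{n+1}(z)}{P_n(z)}\longrightarrow\exp\int\log(z-x)\,d\omega=\varphi(z).
$$

By Lemma 1.3 and Vitali's theorem, this holds uniformly on $\mathcal K$. Since $\sigma_j\to0$, the ratios $r_j=\psi_j/\psi_{j-1}$ also tend to $\varphi$ uniformly on $\mathcal K$.

Choose $\lambda<1$ with $|\varphi|>1/\lambda$ on $\mathcal K$. Then $|\chi_i/\psi_{j-1}|\le C\lambda^{j-i}$ on $\mathcal K$ for all $0\le i\le j$. Divide (1.3) by $\psi_{j-1}$, with $j$ in place of $k$. Using $z=\varphi+\varphi^{-1}$ and $2|G_{ij}|\le\sigma_i+\sigma_j$, we obtain

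$$
r_j-\varphi=\frac{r_{j-1}-\varphi}{\varphi\,r_{j-1}}+e_j,\qquad |e_j|\le C\sum_{i=0}^j\lambda^{j-i}\sigma_i .
$$

So for large $j$, the numbers $d_j=\max_{\mathcal K}|r_j-\varphi|$ satisfy $d_j\le\lambda d_{j-1}+C\sum_{i\le j}\lambda^{j-i}\sigma_i$. Summing over $n<j\le(1+\delta)n$ gives

$$
(1-\lambda)\sum_{n<j\le(1+\delta)n} d_j\le d_n+C\sum_{i\le n}\lambda^{n-i}\sigma_i+C\sum_{n<i\le(1+\delta)n}\sigma_i .
$$

By (2.4), the right side is at most $C\delta+o(1)$. The lemma follows on multiplying the ratios $r_j/\varphi$. ∎

*Proof of Proposition 3.1.*

*Step 1: real $z>2$.* Fix $0<\delta<1$ and put $M=\lfloor\delta^2n\rfloor$. Lemma 3.2, applied to $\nu$ and to $\omega$, gives

$$
\sum_{n<j\le(1+\delta)n}\ \sum_{k=0}^M(\varepsilon_\nu+\varepsilon_\omega)(j,k)\le C(M+1).
$$

So for large $n$ there is $j\in(n,(1+\delta)n]$ whose inner sum is at most $C\delta$. For this $j$, let $g(k)=F_\nu(j,k)-F_\omega(j,k)$.

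The term $\log(z^2-4)$ of Lemma 3.3 cancels in the second differences of $g$. Hence all the increments $g(k+1)-g(k)$, for $-1\le k\le M$, lie within $C\delta$ of each other. By Proposition 2.1,

$$
\frac{g(M)-g(0)}M\longrightarrow\int\log v\,d\omega_z=\log D(z).
$$

Therefore $|g(0)-g(-1)-\log D(z)|\le C\delta+o(1)$. By (3.2), this reads

$$
\Big|\log\frac{D(z)\,\psi_{j-1}(z)}{\psi^\omega_{j-1}(z)}\Big|\le C\delta+o(1).
$$

Lemma 3.4, applied to $\nu$ and to $\omega$, allows us to replace $j-1$ by $n$. The constant $C$ does not depend on $\delta$. Letting $\delta\to0$ and using (1.9), we obtain (3.1) for real $z>2$.

*Step 2: local boundedness.* By (2.4), for large $n$ there is $j\in(n,2n]$ with $\sigma_j\le1/n$. For $y\ge1$, let

$$
E_y=\{x\in I:\ |\psi_{j-1}(x)|\,v(x)>y\sqrt n\}.
$$

The zeros of $\psi_{j-1}$ cut $I$ into $j$ intervals. By (1.1), $s_j$ is monotone on each of them, and $|s_j'|\ge y\sqrt n/\pi$ almost everywhere on $E_y$.

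Suppose that a monotone function $s$ has $|s'|\ge c$ on a set $E$ of length $e$. Then $|s(x)-s(x')|\ge c\,|E\cap[x,x']|$ for $x<x'$, and therefore

$$
\int_Es^2\,dx\ge\frac1{2e}\iint_{E\times E}(s(x)-s(x'))^2\,dx\,dx'\ge\frac{c^2e^3}{12}.
$$

Summing over the $j$ intervals and using the convexity of $e\mapsto e^3$, we get

$$
\frac4n\ge\int_Is_j^2\,dx\ge\frac{y^2n}{12\pi^2}\,\frac{|E_y|^3}{j^2}.
$$

Thus $|E_y|\le Cy^{-2/3}$, and so $\omega(E_y)\le C|E_y|^{1/2}\le Cy^{-1/3}$. It follows that

$$
\int\log^+\big(|\psi_{j-1}|\,v/\sqrt n\big)\,d\omega\le C .
$$

Since $\log v\in L^1(\omega)$, the same bound holds without the factor $v$.

Let $\mathcal K\subset\mathbb C\setminus I$ be compact. For $z\in\mathcal K$, the harmonic measure satisfies $\omega_z\le C\omega$. As the zeros of $\psi_{j-1}$ lie in $I$,

$$
\log\Big|\frac{\psi_{j-1}(z)}{\sqrt n\,\varphi(z)^{j-1}}\Big|=\int\log\frac{|\psi_{j-1}|}{\sqrt n}\,d\omega_z\le C .
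$$

By Lemma 3.4 with $\delta=1$, we may again replace $j-1$ by $n$. So the left side of (3.1) is bounded on $\mathcal K$, uniformly in $n$. By the maximum principle it is bounded near $\infty$ as well. Step 1 and Vitali's theorem finish the proof. ∎

*Proof of Theorem 0.2.* At infinity, $D(z)=D(\infty)(1+B/z+\cdots)$ and $P_n(z)/\varphi(z)^n=1-B_n/z+\cdots$. Hence (3.1) gives $B_n\to B$. Insert this, (3.1) and $\sigma_n\to0$ into (1.4). Since $\varphi-\varphi^{-1}=\sqrt{z^2-4}$, the result is (0.4).

For any $\nu$, the leading coefficient of $q_{2n}$ is $(R_{2n}R_{2n+1})^{-1/2}$. The last assertion follows from Theorem 0.1 and the maximum principle. ∎

## 4 The map from Toda to Pfaff for Szegő weights

*Proof of Theorem 0.3.* The measure $d\nu=\tilde\rho\,dx$ has $v=\pi\sqrt\rho$.

(i) Comparing (3.1) with (0.2), we find, locally uniformly in $\overline{\mathbb C}\setminus I$,

$$
\sqrt{2/n}\;\frac{\psi_n}{p_n}\longrightarrow1 .
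\tag{4.1}
$$

Together with (1.4), $\sigma_n\to0$ and $B_n\to B$, this proves the formulas for $q_{2n}$ and $q_{2n+1}$.

For the entries of $O$, expand $\sqrt{2/n}\,\psi_n=\sum_jc_{n,j}\,p_{n-j}$ and divide by $p_n$. The function $p_{n-j}/p_n$ vanishes to order exactly $j$ at infinity. By (0.2), it converges near infinity to $\varphi^{-j}=z^{-j}+\cdots$. Comparing Taylor coefficients at infinity in (4.1) gives $c_{n,j}\to\delta_{j0}$, by induction on $j$. The limits of the entries of $O$ now follow from (1.4).

(ii) If (0.5) holds, then $\int q_j\rho\,dx=0$ for all $j\ge2$. Choose $A\in\operatorname{span}(q_0,q_1)$ with $\langle A,q_j\rangle=\int q_j\rho\,dx$ for $j=0,1$. By skew-orthogonality, $\langle A,g\rangle=\int g\rho\,dx$ for every polynomial $g$.

Polynomials are dense in $C(I)$. So almost everywhere

$$
H(y):=\sqrt{f(y)\rho(y)}=\frac{\rho(y)}{\tilde\rho(y)}=\int\operatorname{sgn}(y-x)\,A(x)\tilde\rho(x)\,dx .
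$$

Thus $H$ agrees almost everywhere with an absolutely continuous function, which satisfies $H'=2A\tilde\rho=2AH/f$. Since $\deg A\le1$, the function $H$ is a constant times a product of powers of $2-x$ and $2+x$. The same is then true of $\rho$. ∎

*Remark.* Let $b_i$ be the diagonal entries of the Jacobi matrix of $\rho$. The expansion of (0.2) at infinity gives $B=\sum_0^\infty b_i$. So the middle coefficient in Theorem 0.3 is the limit of the sum $\sum_0^{2n}b_i$ that appears in the classical formula of [1].

## 5 Appendix 1: Proof of Lemma 2.2

Each $m_{N,k}$ is continuous, so we may assume that $N$ is large. Write $x=2\cos\theta$, and regard functions on $I$ as even periodic functions of $\theta$. Put $\eta=1/N$, and let $\Pi_y(t)=y/(\pi(t^2+y^2))$ be the Poisson kernel.

*Step 1: reduction to the scale $1/N$.* Let $\Phi=gh^k$, where $g$ is a real polynomial of degree at most $N$. With $\zeta=e^{i\theta}$ and $a=1/\varphi(z)$, we have $h=a(1-a\zeta)^{-1}(1-a/\zeta)^{-1}$. Put

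$$
W=\zeta^N\Big(\frac{\zeta-a}{1-a\zeta}\Big)^k .
$$

Then $W\Phi$ is analytic for $|\zeta|\le1$. Also $|W|=1$ for real $\theta$, and $|W|\ge1/C$ for $0\le\operatorname{Im}\theta\le\eta$. By the Poisson formula and reflection,

$$
|\Phi(\theta+iy)|\le C\,(\Pi_{|y|}*|\Phi|)(\theta),\qquad 0<|y|\le\eta .
$$

Apply the mean value inequality on the disc of radius $\eta$ about a real point $\theta$. Use $\mathbf 1_{[-\eta,\eta]}\le2\pi\eta\,\Pi_\eta$ and $\Pi_\eta*\Pi_{|y|}\le2\Pi_\eta$. This gives

$$
|\Phi|\le C\,\Pi_\eta*|\Phi|,\qquad\text{and hence}\qquad \max_I\Phi^2\le CN\int\Phi^2d\omega .
\tag{5.1}
$$

The density $m=m_{N,k}$ is a positive superposition of such functions $|\Phi|$. Therefore $m\le C\,\Pi_\eta*m$.

*Step 2: a loop equation.* We bound $\Pi_\eta*m$ by testing a loop equation against a power of the conjugate resolvent, following an idea of Bourgade, Mody and Pain [9]. Fix a real $\theta$, and put $\vartheta=\theta+i\eta$ and $c(\phi)=\cot\frac{\phi-\vartheta}2$. Define

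$$
u(\phi)=\frac{c(\phi)+c(-\phi)}2=\frac{\sin\vartheta}{\cos\vartheta-\cos\phi},\qquad
\xi(\phi)=\frac{c(\phi)-c(-\phi)}2=\frac{\sin\phi}{\cos\vartheta-\cos\phi}.
$$

We have $\operatorname{Im}c(\phi)=\sinh\eta/(\cosh\eta-\cos(\phi-\theta))$, as well as $|c|\le CN$ and $|c|^2+|c'|\le CN\operatorname{Im}c$. Hence

$$
|\xi|\le CN,\qquad |u|^2+|u'|+|\xi'|\le CN\operatorname{Im}u .
\tag{5.2}
$$

The angles $\theta_i\in[0,\pi]$ of the reference ensemble have a density proportional to $e^{\mathcal H}$, where

$$
\mathcal H=\sum_{i<j}\log|\cos\theta_i-\cos\theta_j|+k\sum_i\log h(x_i).
$$

Write $u_i=u(\theta_i)$, $\xi_i=\xi(\theta_i)$ and $S=\sum u_i$. Then $(\Pi_\eta*m)(\theta)=N^{-1}\,\mathbb E\operatorname{Im}S$.

From the identity $\xi_i\sin\theta_i=u_i\sin\vartheta+\cos\vartheta+\cos\theta_i$, we compute

$$
\Lambda:=\sum_i\big(\xi_i\,\partial_i\mathcal H+\xi_i'\big)
=-\sum_{i<j}(u_iu_j+1)-2k\sum_i\xi_i\sin\theta_i\,h(x_i)+\sum_i\xi_i' .
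$$

With $w=2\cos\vartheta$, the quantity $u_i\,(h(x_i)-h(w))=-2\sin\vartheta\,h(x_i)h(w)$ is bounded. So the term containing $k$ is $O(N|S|+N^2)$. By (5.2),

$$
\Lambda=-\tfrac12S^2+O(N|S|+N^2).
$$

The function $e^{\mathcal H}$ is Lipschitz, and $\xi(0)=\xi(\pi)=0$. Integration by parts therefore gives

$$
\mathbb E\big[\Lambda\bar S^2\big]=-2\,\mathbb E\Big[\bar S\sum_i\xi_i\overline{u_i'}\Big].
$$

By (5.2), the right side is $O(N^2\,\mathbb E|S|^2)$. Consequently

$$
\mathbb E|S|^4\le C\,\mathbb E\big(N|S|^3+N^2|S|^2\big).
$$

Hölder's inequality now gives $\mathbb E|S|^4\le CN^4$. Hence $\Pi_\eta*m\le C$, and Step 1 completes the proof. ∎

## 6 Appendix 2: Proof of Lemma 3.2

Let $H_N$ be the Hankel determinant of order $N$ of the measure $h^{2k}\omega$. This is a Bernstein–Szegő weight [20, §2.6]. For $N\ge k+1$, its monic orthogonal polynomial of degree $N$ is

$$
\zeta^N(1-a/\zeta)^{2k}+\zeta^{-N}(1-a\zeta)^{2k},
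$$

with squared norm $2a^{2k}$. So $\log H_N$ is an affine function of $N$ for $N\ge k+1$.

Let $e_1,\dots,e_N$ be a real $L^2(\omega)$-orthonormal basis of the space $\{gh^k:\deg g<N\}$. Put

$$
\mathcal D=|\det(e_i(x_j))|=H_N^{-1/2}\,|\Delta_N|\prod_j h(x_j)^k .
$$

Then $\int\mathcal D^2d\omega^{\otimes N}=N!$. By (5.1), $\sum_ie_i(x)^2\le CN$, so Hadamard's inequality gives $\mathcal D\le(CN)^{N/2}$. These two facts imply

$$
N!\,(CN)^{-N/2}\le\int\mathcal D\,d\omega^{\otimes N}\le\sqrt{N!}\,.
$$

Together with Proposition 2.1, this shows that, uniformly in $0\le k<N$,

$$
\log\tau_N[h^k\nu]=\tfrac12\log H_N-\tfrac12N\log N+O(N).
$$

Now let $0\le k\le n$, $n/2\le j\le3n$ and $N=j+k$. Then $N\log N=N\log n+O(n)$. So there are numbers $\alpha$ and $\beta$, depending on $n$ and $k$ but not on $j$, such that

$$
|F_\nu(j,k)-\alpha-\beta j|\le Cn .
$$

The function $j\mapsto F_\nu(j,k)$ is concave. Comparing its increments with its chords over $[\lceil n/2\rceil,n]$ and $[2n,3n]$, we get

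$$
F_\nu(n,k)-F_\nu(n-1,k)\le\beta+C,\qquad F_\nu(2n+1,k)-F_\nu(2n,k)\ge\beta-C .
$$

The difference of these two increments is $\sum_{j=n}^{2n}\varepsilon_\nu(j,k)$. ∎
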